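\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Equal moduli along separated sequences]{Bounded holomorphic functions with equal moduli along a separated sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every hyperbolically separated sequence in the unit disk we construct two Blaschke products without common zeros whose moduli agree on the sequence. Consequently, phase retrieval for the Cauchy wavelet transform fails on every separated set, and in particular on every hyperbolic lattice. This answers a question of Alaifari, Bartolucci and Wellershoff. Uniqueness is restored when each point of a sufficiently dense sequence is replaced by a small triangle. We find the critical size of these triangles up to a constant factor.
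\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mathcal F$ be a space of holomorphic functions in the unit disk $\D$. Eiderman and Thomas \cite{ET} studied how small the numbers $|F(z_k)|$ can be along a sequence $\{z_k\}$ when $F\not\equiv0$ is bounded. We ask whether these numbers determine $F$.

\begin{definition}
A set $\Lambda\subset\D$ is \emph{determining} for $\mathcal F$ if any $F,G\in\mathcal F$ with $|F|=|G|$ on $\Lambda$ satisfy $G=cF$ for a unimodular constant $c$.
\end{definition}

The question comes from wavelet phase retrieval. Let $\mathcal H_+$ consist of the $f\in L^2(\R)$ with spectrum in $[0,\infty)$. Up to a constant factor, the Cauchy wavelet transform of order $p>0$ is
$$
\mathcal W_pf(x+iy)=y^{p+1/2}\int_0^\infty\hat f(\xi)\,\xi^pe^{2\pi i(x+iy)\xi}\,d\xi,\qquad y>0 .
$$
Mallat and Waldspurger \cite{MW} proved that $|\mathcal W_pf|$ on two horizontal lines determines $f\in\mathcal H_+$ up to a constant phase. Alaifari, Bartolucci and Wellershoff obtained uniqueness from discrete samples for bandlimited signals \cite{ABW1}, and for real signals when three wavelets are used \cite{ABW2}. In \cite[Section 3]{ABW2} they pose the problem of finding a hyperbolic lattice
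\begin{equation}\label{lattice}
\{a^m(bn+i):m,n\in\Z\},\qquad a>1,\ b>0,
\end{equation}
on which $|\mathcal W_pf|$ determines every $f\in\mathcal H_+$ up to a constant phase.

More is known for the Gabor transform, where the disk is replaced by the plane. Lattices fail there \cite{GL}. Grohs, Liehr and Rathmair \cite{GLR} obtained uniqueness from triples of exponentially close points. Recently de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} proved that suitable separated sets suffice. We shall see that this last result has no counterpart in the disk.

Write $\rho(z,w)=|z-w|/|1-\bar wz|$ and $\cD(z,r)=\{w:\rho(z,w)<r\}$.

\begin{definition}
A sequence $\{z_k\}$ is \emph{separated} if, for some $\sigma\in(0,1/2]$, we have $\rho(z_j,z_k)\ge\sigma$ whenever $j\ne k$.
\end{definition}

The notion is conformally invariant, and every lattice \eqref{lattice} is separated in the upper half-plane. Our first result says that no separated sequence is determining, even for Blaschke products.

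\begin{theorem}\label{main}
Let $\{z_k\}\subset\D$ be separated.

a) There are $q=q(\sigma)>0$ and a nonconstant function $h$ in the Hardy space $H^q$ such that $h(z_k)$ is real for all $k$.

b) There are Blaschke products $B_1,B_2$ without common zeros, with $B_1/B_2$ nonconstant, such that $|B_1(z_k)|=|B_2(z_k)|$ for all $k$.
\end{theorem}

\begin{corollary}\label{wave}
Let $p>0$, and let $\Lambda$ be a separated subset of the upper half-plane, for instance a lattice \eqref{lattice}. Every neighborhood of every $f\in\mathcal H_+$ contains linearly independent $f_1,f_2\in\mathcal H_+$ with $|\mathcal W_pf_1|=|\mathcal W_pf_2|$ on $\Lambda$.
\end{corollary}

Thus the lattice sought in \cite{ABW2} does not exist. Our second result measures how much separation has to be given up. Let $A^{-\beta}$ be the space of holomorphic $F$ with $\sup(1-|z|)^\beta|F(z)|<\infty$, and put
$$
\ell(z)=\log\frac e{1-|z|^2}.
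$$
For a separated sequence and a set $J$ of indices we write
$$
\mu(J)=\sum_{k\in J}(1-|z_k|),\quad I_N=\{k:1-|z_k|\ge e^{-N}\},\quad
\nu=\limsup_{N\to\infty}\frac{\mu(I_N)}N .
$$
The density $\nu$ is finite, and it is as large as we please for the images of fine lattices \eqref{lattice}. Given numbers $\delta_k\in(0,1)$ tending to $0$, set
$$
\alpha_k(w)=\frac{z_k+w}{1+\bar z_kw},\qquad T_k=\{z_k,\alpha_k(\delta_k),\alpha_k(i\delta_k)\},\qquad T=\bigcup_kT_k .
$$

\begin{theorem}\label{tri}
Let $\{z_k\}$ be an infinite separated sequence and let $\beta>0$.

a) If $\nu>3\beta+1$, there is $c=c(\sigma,\beta,\nu)>0$ such that $T$ is determining for $A^{-\beta}$ whenever
$$\limsup_{k\to\infty}\delta_k\sqrt{\ell(z_k)}<c.$$

b) There is $C=C(\sigma)$ such that $T$ is not determining for $A^{-\beta}$ whenever
$$\liminf_{k\to\infty}\delta_k\sqrt{\ell(z_k)}>C/\beta.$$
\end{theorem}

\begin{corollary}\label{wave2}
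Let $\nu>3p+5/2$, and let $\Lambda$ be the image of $T$ under a conformal map of $\D$ onto the upper half-plane. If $\delta_k\sqrt{\ell(z_k)}\to0$, then $|\mathcal W_pf|$ on $\Lambda$ determines every $f\in\mathcal H_+$ up to a constant phase. If $\delta_k\sqrt{\ell(z_k)}\to\infty$, it does not.
\end{corollary}

Three samples per point of a fine lattice are therefore enough. We do not claim that the density bound $3\beta+1$ is optimal.

Our starting point is the method of \cite{ET}. There the disk is cut into dyadic layers, each carrying a bounded part of the sum $\sum(1-|z_k|)$. After the points near the zeros of $f$ are discarded, Harnack's inequality and the mean value property bound $|f|$ from below at most of the others \cite[Lemma 2.2]{ET}. Constants in the exponent are absorbed by taking powers of $f$. Lemma \ref{count} below carries this argument over to the logarithmic derivative, using the power $f^{1/N}$, and yields Theorem \ref{tri} a). The bound on the mass of a layer also lets us prescribe values one layer at a time, which is the basis of the negative results. The use of triangles is taken from \cite{GLR}.

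Section \ref{aux} states four auxiliary results, and Section \ref{proofs} derives the main results from them. They are proved in Sections \ref{secpeak}--\ref{seccount}.

\section{Some auxiliary results}\label{aux}

We number a separated sequence so that $|z_k|$ is nondecreasing. Unless stated otherwise, $C$ denotes constants depending only on $\sigma$. Put
$$
Y_m=\{1-2^{-m}\le|z|<1-2^{-m-1}\},\qquad m\ge0,
$$
and, for $z_k\in Y_m$,
$$
\omega_k(z)=(1+2^m|z-z_k|)^{-1}.
$$
On $\overline\D$ the function $\omega_k$ is comparable to $(1-|z_k|^2)/|1-\bar z_kz|$. By separation, a Euclidean disk of radius $t2^{-m}$, $t\ge1$, contains at most $Ct$ points $z_k\in Y_m$. Hence
\begin{equation}\label{layer}
\sum_{z_k\in Y_m}(1-|z_k|)\le C,\qquad \sum_{z_k\in Y_m}\omega_k(z)^2\le C\quad(z\in\overline\D).
\end{equation}

The first lemma provides functions that change the value at one point and leave the earlier points alone. Similar functions occur in the interpolation formula of Jones \cite{J}.

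\begin{lemma}\label{peak}
For each $j$ let $Z_j\subset\cD(z_j,\sigma/2)$ have at most three points. There are rational functions $\f_k$ such that $\f_k(z_k)=1$, $\f_k=0$ on $Z_j$ for $j<k$, and
$$
|\f_k|+2^{-m}|\f_k'|\le C\omega_k^4\quad\text{on }\overline\D,\qquad z_k\in Y_m .
$$
\end{lemma}

We say that $E\subset\D$ is \emph{$\eta$-dense} if it meets every disk $\cD(z,\eta)$. Theorem \ref{main} rests on the next two statements.

\begin{proposition}\label{hit}
There is $\eta=\eta(\sigma)>0$ such that for every $\eta$-dense set $E$ there is a nonconstant holomorphic map $g:\D\to\D$ with $g(z_k)\in E$ for all $k$.
\end{proposition}

\begin{proposition}\label{dense}
For every $\eta\in(0,1)$ there are $q>0$ and a nonconstant $\psi\in H^q$ such that $\{\Im\psi=0\}$ is $\eta$-dense.
\end{proposition}

The last lemma is our version of \cite[Lemma 2.2]{ET}.

\begin{lemma}\label{count}
Let $\gamma,\e>0$, $0<\tau<\sigma/2$ and $\kappa=(1+\tau)/(1-\tau)$. There is $M=M(\gamma,\tau,\e)\ge1$ with the following property. If $f\in A^{-\gamma}$, $f\not\equiv0$, and $N$ is large enough, then there is a set $J\subset I_N$ with $\mu(J)\le(\kappa\gamma+\e)N$ such that, for $k\in I_N\setminus J$, the function $f$ has no zeros in $\cD(z_k,\tau)$ and
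$$
(1-|z|^2)\left|\frac{f'(z)}{f(z)}\right|\le M\sqrt N,\qquad z\in\cD(z_k,\tau/2).
$$
\end{lemma}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We may enlarge $\{z_k\}$ to a maximal $\sigma$-separated sequence. Every point of the circle is then a nontangential limit of points $z_k$.

Take $\eta$ from Proposition \ref{hit} and $\psi$ from Proposition \ref{dense}. Let $g$ be given by Proposition \ref{hit} for $E=\{\Im\psi=0\}$. The function $h=\psi\circ g$ is nonconstant and real at each $z_k$. It belongs to $H^q$ by Littlewood's subordination theorem \cite{Du}. This proves a).

The boundary values of $h$ are real almost everywhere. By Rudin's extension of Frostman's theorem \cite{Ru}, the inner factor of $h-a$ is a Blaschke product for all $a\in\C$ outside a set of logarithmic capacity zero. Choose a nonreal $a\in h(\D)$ such that neither $a$ nor $\bar a$ is in this set. Write
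$$
h-a=B_1O_1,\qquad h-\bar a=B_2O_2,
$$
with Blaschke products $B_j$ and outer functions $O_j$. We have $|O_1|=|O_2|$ almost everywhere on the circle, hence in $\D$. So $|B_1/B_2|=|h-a|/|h-\bar a|$, which equals $1$ at each $z_k$. The products have no common zero, and $B_1$ has at least one zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri} a)]
Choose $\tau$ and $\e$ with $\kappa(3\beta+1)+4\e<\nu$. Let $M$ be the larger of the constants of Lemma \ref{count} for $\gamma=\beta$ and $\gamma=2\beta+1$. By \eqref{layer} there is $\theta\in(0,1)$ with $\mu(I_{\theta N})\le\e N$ for large $N$. Put $c=\sqrt\theta/(70M)$.

Let $F,G\in A^{-\beta}$ and $|F|=|G|$ on $T$. Lemma \ref{count} shows that no nonzero element of $A^{-\beta}$ vanishes at all $z_k$. So if $F,G$ are linearly dependent, they differ by a unimodular factor. Suppose that they are independent, and put
$$
P=F+G,\qquad Q=i(F-G),\qquad W=P'Q-PQ' .
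$$
Then $Q\in A^{-\beta}$ and $W\in A^{-2\beta-1}$, and neither vanishes identically. Also $\Im(P\bar Q)=|G|^2-|F|^2=0$ on $T$.

There are arbitrarily large $N$ with $\mu(I_N)\ge(\nu-\e)N$. For such $N$, remove from $I_N$ the set $I_{\theta N}$ and the exceptional sets of Lemma \ref{count} for $Q$ and $W$. Their total mass is at most $(\kappa(3\beta+1)+3\e)N$, so some index $k$ remains. Since $\ell(z_k)\ge\theta N$, we have $\delta_k\le c/\sqrt{\theta N}<\tau/2$ if $N$ is large.

The function $h=P/Q$ is holomorphic in $\cD(z_k,\tau)$ and real on $T_k$, and $h'=W/Q^2$ has no zeros there. Moreover,
$$
(1-|z|^2)\left|\frac{h''}{h'}\right|=(1-|z|^2)\left|\frac{W'}W-2\frac{Q'}Q\right|\le3M\sqrt N\quad\text{on }\cD(z_k,\tau/2).
$$
Thus $H=h\circ\alpha_k$ satisfies $|H''/H'|\le6M\sqrt N+4\le7M\sqrt N$ for $|w|\le\delta_k$. It follows that $|\log(H'(w)/H'(0))|\le1/10$ on this disk. Integrating, we get
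$$
\frac{H(i\delta_k)-H(0)}{H(\delta_k)-H(0)}=i\,\frac{1+e_1}{1+e_2},\qquad|e_1|,|e_2|<\frac18 .
$$
The left side is real and the right side is not, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri} b)]
Suppose that $1/\delta_k\le\eta\sqrt{\ell(z_k)}$ for large $k$. We shall find independent $F,G\in A^{-C\eta}$ with $|F|=|G|$ on $T$; the assertion follows by taking $\eta=\beta/C$. Finitely many triangles can be ignored, since we may multiply $F$ and $G$ by a polynomial vanishing on them. So we assume that the inequality holds for all $k$, and that all $\delta_k$ are smaller than a suitable constant depending on $\sigma$.

Take $\f_k$ from Lemma \ref{peak} with $Z_j=T_j$, and consider
$$
\chi_k=\f_k\cdot\bigl(ia_k+c_k\alpha_k^{-1}/\delta_k\bigr),\qquad a_k\in\R,\ c_k\in\C,
$$
where $\alpha_k^{-1}$ is the inverse map. By Schwarz's lemma, $\f_k=1+O(\delta_k)$ on $T_k$. The values of $\Im\chi_k$ at the three points of $T_k$ are therefore
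$$
a_k,\qquad a_k+\Im c_k,\qquad a_k+\Re c_k,
$$
up to errors $O(\delta_k(|a_k|+|c_k|))$. This real-linear map from $\R\times\C$ to $\R^3$ has a uniformly bounded inverse. Hence we can choose $a_k,c_k$ successively, with $|a_k|+|c_k|\le C$, so that $\Im\sum_{j\le k}\chi_j$ takes values in $\pi\Z$ on $T_k$. On $T_1$ we prescribe the values $0,\pi,0$.

For $z_k\in Y_m$ we have
$$
|\chi_k|+2^{-m}|\chi_k'|\le C\eta\sqrt{m+1}\,\omega_k^4 .
$$
If $z\in Y_j$ and $m\ge j+2$, then $\omega_k(z)\le2^{j+2-m}$. By \eqref{layer}, the series $g=\sum\chi_k$ converges locally uniformly, and for $z\in Y_j$
$$
|g'(z)|\le C\eta\sum_{m\ge0}\sqrt{m+1}\;2^m\min(1,4^{j-m})\le C\eta\frac{\sqrt{\ell(z)}}{1-|z|^2}.
$$
Later terms vanish on earlier triangles. So $g$ is nonconstant and $e^g$ is real on $T$.

It remains to write $e^g$ as a quotient of slowly growing functions. Put $U=\Re g$, $V=\eta\ell$ and $u=\sqrt{U^2+V^2}$. Then
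$$
\Delta u=\frac{V\Delta V+|\nabla U|^2+|\nabla V|^2-|\nabla u|^2}u ,
$$
and consequently
$$
0\le\Delta u\le\Delta V+\frac{|\nabla U|^2+|\nabla V|^2}V\le\frac{C\eta}{(1-|z|^2)^2}.
$$
We use Tsuji's kernel \cite{Ts},
$$
K(z,w)=\log|1-\zeta|+\Re\zeta,\qquad \zeta=\frac{1-|w|^2}{1-\bar wz}.
$$
Since $1-\zeta=\bar w(w-z)/(1-\bar wz)$, the difference $K(z,w)-\log|z-w|$ is harmonic in $z$. Also $K=O((1-|w|)^2)$ as $|w|\to1$, locally uniformly in $z$. Hence
$$
\Phi(z)=\frac1{2\pi}\int_\D K(z,w)\Delta u(w)\,dA(w)
$$
is well defined, and $\Phi-u$ is harmonic. The inequality $\log|1-\zeta|+\Re\zeta\le|\zeta|^2/2$ gives
$$
\Phi(z)\le C\eta\int_\D\frac{dA(w)}{|1-\bar wz|^2}\le C\eta\,\ell(z).
$$
Let $O$ be holomorphic with $\log|O|=\Phi-u$, and put $F=O\,(e^g+i)$, $G=O\,(e^g-i)$. These functions are independent and have equal moduli on $T$. Both are bounded in modulus by $2e^\Phi$, so they belong to $A^{-C\eta}$.
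\end{proof}

\begin{proof}[Proof of Corollaries \ref{wave} and \ref{wave2}]
The map $f\mapsto y^{-p-1/2}\mathcal W_pf$ is a multiple of a unitary operator from $\mathcal H_+$ onto the Bergman space of the half-plane with weight $y^{2p-1}$; see \cite[Section 2]{ABW2}. A conformal change of variable, followed by multiplication by a zero-free function, identifies that space with
$$
\mathcal B_p=\Bigl\{F\text{ holomorphic in }\D:\int_\D|F|^2(1-|z|^2)^{2p-1}dA<\infty\Bigr\}.
$$
Since $A^{-p/2}\subset\mathcal B_p\subset A^{-p-1/2}$, Corollary \ref{wave2} follows from Theorem \ref{tri}.

For Corollary \ref{wave} we may assume $f\ne0$. Let $F\in\mathcal B_p$ correspond to $f$, and take $h$ from Theorem \ref{main} a) for the preimage of $\Lambda$. Let $Q_j$ be the outer function with boundary modulus $\min(1,j/|h|)$ and $Q_j(0)>0$. Then $|Q_j|\le1$, $|Q_jh|\le j$, and $Q_j\to1$ pointwise. The two functions
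$$
FQ_j\,(1\pm ij^{-2}h)
$$
are independent and have equal moduli wherever $h$ is real. By dominated convergence, both tend to $F$ in $\mathcal B_p$.
\end{proof}

Theorem \ref{tri} b) with $\delta_k=\frac12\ell(z_k)^{-1/4}$ gives a second proof that no separated sequence is determining for $\mathcal B_p$. That proof does not use Propositions \ref{hit} and \ref{dense}.

\section{Proof of Lemma \ref{peak} and Proposition \ref{hit}}\label{secpeak}

\begin{proof}[Proof of Lemma \ref{peak}]
Let $z_k\in Y_m$, and let $B$ be the finite Blaschke product with a zero at each point $a\in\bigcup_{j<k}Z_j$. If $a\in Z_j$ and $z_j\in Y_i$, then $(1-|a|^2)/|1-\bar az|^2\le C2^i\omega_j(z)^2$. By \eqref{layer},
\begin{equation}\label{bder}
|B'(z)|\le\sum_a\frac{1-|a|^2}{|1-\bar az|^2}\le C\sum_{i\le m}2^i\le C2^m,\qquad z\in\overline\D .
\end{equation}
Put $z=z_k$ in the sum and multiply by $1-|z_k|^2$. This gives $\sum_a(1-\rho(a,z_k)^2)\le C$. As $\rho(a,z_k)\ge\sigma/2$, we conclude that $|B(z_k)|\ge1/C$. By this and \eqref{bder}, the function
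$$
\f_k(z)=\frac{B(z)}{B(z_k)}\left(\frac{1-|z_k|^2}{1-\bar z_kz}\right)^4
$$
has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hit}]
We replace the target disk by the right half-plane and put $\e=4\eta$, where $\eta\le1/2$. For each $w$ with $\Re w>0$ there is then a point of $E$ within Euclidean distance $\e\Re w$ of $w$. Applying this at $w\pm2i\e\Re w$, we see that
\begin{equation}\label{two}
\text{at least two points $w'\in E$ satisfy $|w'-w|\le3\e\Re w$.}
\end{equation}

Take $\f_k$ from Lemma \ref{peak} with $Z_j=\{z_j\}$. We shall choose numbers $c_k$ and put
$$
f_m=\sum_{z_k\in Y_m}c_k\f_k,\qquad g_m=1+\sum_{j<m}f_j,\qquad u_m=\Re g_m,
$$
in such a way that, for all $j$,
\begin{equation}\label{ind}
|f_j|+2^{-j}|f_j'|\le u_j/10\quad\text{on }\overline\D .
\end{equation}

Suppose that \eqref{ind} holds for $j<m$. Then $0.9\,u_j\le u_{j+1}\le1.1\,u_j$ for these $j$, and in particular $u_m>0$. For $j\le m$,
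$$
|g_j'|\le\frac1{10}\sum_{i<j}2^iu_i\le\frac{2^ju_j}{10}\sum_{s\ge1}1.8^{-s}\le2^ju_j .
$$
Given $z,w\in\overline\D$, let $t\ge0$ be the least integer with $2^t\ge2^m|z-w|$, and let $j=\max(m-t,0)$. Then $u_j(w)\le e\,u_j(z)$, by the last estimate if $j>0$ and trivially if $j=0$. Therefore
\begin{equation}\label{doubling}
u_m(w)\le e\,(11/9)^tu_m(z)\le2e\,(1+2^m|z-w|)\,u_m(z).
\end{equation}
Suppose now that
\begin{equation}\label{coef}
|c_k|\le4\e\,u_m(z_k),\qquad z_k\in Y_m .
\end{equation}
By \eqref{doubling}, Lemma \ref{peak} and \eqref{layer},
\begin{equation}\label{sum}
\sum_{z_k\in Y_m}|c_k|\bigl(|\f_k|+2^{-m}|\f_k'|\bigr)\le C\e\,u_m\sum_{z_k\in Y_m}\omega_k^3\le\frac{u_m}{10},
\end{equation}
provided $\e=\e(\sigma)$ is small. This fixes $\eta$.

We choose the coefficients of the layer $Y_m$ one at a time, subject to \eqref{coef}. Let $w_k=1+\sum_{j<k}c_j\f_j(z_k)$. Applying \eqref{sum} to the coefficients already chosen, we find $0<\Re w_k\le1.1\,u_m(z_k)$. By \eqref{two} there is $c_k$ satisfying \eqref{coef} with $w_k+c_k\in E$. For $k=2$ we can also require $w_2+c_2\ne w_1+c_1$. When the layer is finished, \eqref{sum} gives \eqref{ind} for $j=m$.

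On a compact subset of $\D$ we have $|f_m|=O(1.1^m\,2^m\,2^{-4m})$. So $g_m$ converges to a holomorphic function $g$ with $\Re g\ge0$. Since $\f_j(z_k)=0$ for $j>k$, we have $g(z_k)=w_k+c_k\in E$. We may assume that the sequence has at least two points. Then $g$ is nonconstant, and hence $\Re g>0$.
\end{proof}

\section{Proof of Proposition \ref{dense}}

We glue copies of one polynomial of high degree into a locally univalent function on a simply connected surface. The high degree makes the real points dense. Local univalence gives membership in a Hardy space.

\smallskip
\emph{Step 1: the polynomial.} Fix an integer $n>80/\eta^2$, and let $P$ be the odd polynomial with $P(1)=1$ whose derivative is a multiple of $(1-z^2)^n$. Its finite critical points are $\pm1$, with critical values $\pm1$. Put $d(z)=\min(|z-1|,|z+1|)$. We claim that, for $z\ne\pm1$,
\begin{equation}\label{realpt}
\text{$P$ takes a real value in the disk $\{|w-z|<\eta\,d(z)/2\}$.}
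\end{equation}
Otherwise $P$ maps this disk into the upper or the lower half-plane. Over each of them $P$ is an unbranched covering, so $P$ is injective on the disk. Say $d=d(z)=|z-1|$, and choose $\zeta$ with $|\zeta-z|=\eta d/4$ and $|\zeta|=|z|+\eta d/4$. Bieberbach's inequality gives $|P''(\zeta)/P'(\zeta)|\le16/(\eta d)$. On the other hand, $|\zeta|\ge\eta/4$ and $|1-\zeta|\le2d$, so
$$
\left|\frac{P''(\zeta)}{P'(\zeta)}\right|=\frac{2n|\zeta|}{|1-\zeta|\,|1+\zeta|}\ge\frac{n\eta}{5d}.
$$
This contradicts the choice of $n$.

\smallskip
\emph{Step 2: a pair of pants.} Put $w_{1}=P-1$, $w_{-1}=P+1$ and $w_\infty=1/P$. For $a\in\{1,-1,\infty\}$ and $s\le1/2$, let $U_a(s)$ be the component of $\{|w_a|<s\}$ in the Riemann sphere that contains $a$. The three sets $U_a(1/2)$ are disjoint topological disks, and in each of them $w_a$ is a power of a conformal coordinate centered at $a$. For small $t>0$ let
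$$
X=\widehat\C\setminus\bigcup_a\overline{U_a(t)},\qquad X_0=\widehat\C\setminus\bigcup_aU_a(\sqrt t/2).
$$
Then $X_0$ is a compact subset of the domain $X$. Let $\lambda$ be the Poincar\'e metric of $\C\setminus\{\pm1\}$. We take $t$ so small that the following two conditions hold.

\begin{enumerate}
\item[(i)] For $z\in X_0$, the disk $\{|w-z|<d(z)/2\}$ lies in $X$.
\item[(ii)] Every value of the ratios $\lambda/|d\log w_a|$ on the curves $\partial U_a(t)$ is smaller than every value of these ratios on the curves $\partial U_a(1/4)$.
\end{enumerate}

Condition (i) can be met because $U_a(s)$ is comparable to a spherical disk about $a$ whose radius is a fixed positive power of $s$, while $\sqrt t/t\to\infty$. Condition (ii) can be met because $\lambda/|d\log w_a|\to0$ at the puncture $a$.

\smallskip
\emph{Step 3: the surface.} Let $\widetilde X$ be the universal cover of $X$. We keep the names $P$, $w_a$, $\lambda$ for the lifts. The preimage of the collar $U_a(1/4)\setminus\overline{U_a(t)}$ is a countable union of disjoint \emph{strips}. A branch of $\log w_a$ maps each strip conformally onto
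$$
\{\log t<\Re w<\log(1/4)\}.
$$
The edge $\Re w=\log(1/4)$ lies inside $\widetilde X$, and the other edge is free. Call a strip \emph{lower} if $a=\pm1$ and \emph{upper} if $a=\infty$.

We glue a lower strip of one copy of $\widetilde X$ to an upper strip of another copy by the rule
\begin{equation}\label{glue}
\log w_a+\log w_\infty=\log(t/4),
\end{equation}
where $w_a$ refers to the first copy and $w_\infty$ to the second. The rule sends the free edge of each strip to the inner edge of the other, so the result is a Hausdorff Riemann surface.

Start with one copy. Along each of its strips attach a new copy, using a strip of the opposite kind. Do the same along every unused strip of the new copies, and continue indefinitely. The resulting surface $S$ is a tree of simply connected pieces with simply connected overlaps, so it is simply connected. Every point of $S$ lies over $X_0$ in some copy, because \eqref{glue} matches the middle lines of the strips.

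By \eqref{glue}, the functions $P$ of two adjacent copies are related on the overlap by $P_{\rm first}=a+(t/4)P_{\rm second}$, with $a=\pm1$. Hence the function $P$ of the initial copy extends to a holomorphic function $\Psi$ on $S$. On each copy, $\Psi=bP+b'$ with constants $b>0$ and $b'\in\R$.

\smallskip
\emph{Step 4: uniformization.} Define a metric $\lambda^*$ on $S$ as $\lambda$ at points belonging to one copy only, and as the larger of the two metrics $\lambda$ on each overlap. By (ii), near the free edge of a copy the metric of the other copy is the larger one. Thus $\lambda^*$ is continuous, and near each point it is a Poincar\'e metric or a maximum of two such metrics. Ahlfors' lemma \cite{Ah} then says that every holomorphic map $\D\to S$ decreases lengths from the Poincar\'e metric to $\lambda^*$. So the noncompact surface $S$ is not conformally the plane, and there is a conformal bijection $\pi:\D\to S$. Put $\psi=\Psi\circ\pi$.

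Let $\zeta\in\D$. In some copy, $\pi(\zeta)$ lies over a point $z\in X_0$. By (i), the map $w\mapsto z+w\,d(z)/2$ lifts to a holomorphic map $f:\D\to S$ with $f(0)=\pi(\zeta)$. By \eqref{realpt}, $\Psi(f(w))$ is real for some $|w|<\eta$. The Schwarz--Pick lemma, applied to $\pi^{-1}\circ f$, shows that $\psi$ takes a real value in $\cD(\zeta,\eta)$. Hence $\{\Im\psi=0\}$ is $\eta$-dense.

Since $X_0$ is compact and $P'\ne0$ on $X$, there is $r_0>0$ such that every $\lambda$-disk of radius $r_0$ centered in $X_0$ is a simply connected subset of $X$ on which $P$ is injective. As $\lambda^*\ge\lambda$ on every copy, $\Psi$ is injective on each $\lambda^*$-disk of radius $r_0$. Therefore $\psi$ is injective on each hyperbolic disk of radius $r_0$. By Bieberbach's inequality, for some constant $L$,
\begin{equation}\label{pre}
(1-|z|^2)\,|\psi''(z)/\psi'(z)|\le L,\qquad z\in\D .
\end{equation}

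\smallskip
\emph{Step 5: the Hardy space.} It is known that \eqref{pre} implies $\psi\in H^q$ for small $q$; compare \cite{KS}. We include the short argument. Choose $q\in(0,1]$ with $\gamma:=q^2L^2/4<q$. Let $I(r)$ be the mean of $|\psi'|^q$ on $|z|=r$, and let $J(r)=(1-r^2)^{-\gamma}$. We have $\Delta|\psi'|^q=q^2|\psi'|^q|\psi''/\psi'|^2$. Viewing $I$ and $J$ as radial functions, we get
$$
\Delta I\le\frac{4\gamma I}{(1-r^2)^2},\qquad\Delta J\ge\frac{4\gamma J}{(1-r^2)^2}.
$$
Thus $r(I'J-IJ')$ is nonincreasing and vanishes at $0$, so $I\le I(0)J$. By \eqref{pre}, $|\psi'|$ changes by a bounded factor along a radial segment in $Y_m$. Consequently
$$
\sup_{r<1}|\psi(re^{i\theta})-\psi(0)|^q\le C(L)\sum_{m\ge0}2^{-mq}\,\bigl|\psi'\bigl((1-2^{-m})e^{i\theta}\bigr)\bigr|^q .
$$
The integral of the right side is at most a constant times $\sum_m2^{-m(q-\gamma)}$, which is finite. Hence $\psi\in H^q$. \qed

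\section{Proof of Lemma \ref{count}}\label{seccount}

In this section $C$ depends only on $\gamma$ and $\tau$, whereas the meaning of ``large $N$'' may depend on $f$. The disks $\cD_k=\cD(z_k,\tau)$ are disjoint. On $\cD_k$ the ratio $(1-|z|)/(1-|z_k|)$ lies between $1/\kappa$ and $\kappa$, and $\kappa<2$. So $1-|z|\ge e^{-N}/2$ on $\cD_k$ when $k\in I_N$. We remove three sets of indices.

Let $J_1$ be the set of $k\in I_N$ for which $f$ has a zero in $\cD_k$. Apply Jensen's formula on the circle of radius $R_1=1-e^{-N}/(2N)$, after dividing out a possible zero at the origin. A zero $a\ne0$ in one of these disks contributes
$$
\log(R_1/|a|)\ge R_1-|a|\ge(1-1/N)(1-|a|),
$$
and the sum of all contributions is at most $\gamma N+o(N)$. Hence $\mu(J_1)\le(\kappa\gamma+\e/3)N$ for large $N$.

For $k\in I_N\setminus J_1$, let $M_k$ be the maximum of $(1-|z|^2)|f'/f|$ on the closure of $\cD(z_k,\tau/2)$, attained at $\zeta_k$. The Euclidean disk $E_k$ with center $\zeta_k$ and radius $\tau(1-|\zeta_k|)/2$ lies in $\cD_k$.

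Put $R=1-e^{-N}/4$. For large $N$, the function
$$
v=2\gamma N-\log|f|
$$
is nonnegative on $\{|z|\le R\}$. The circular means of $\log|f|$ are nondecreasing in the radius, so for large $N$
$$
\int_{|z|<R}\frac{v(z)}{1-|z|}\,dA(z)\le CN^2 .
$$
Since $v$ is harmonic on the disjoint disks $E_k$, the mean value property gives
$$
\sum_{k\in I_N\setminus J_1}(1-|z_k|)\,v(\zeta_k)\le CN^2 .
$$
Let $J_2$ be the set of $k\in I_N\setminus J_1$ with $v(\zeta_k)>LN$, where $L=3C/\e$. Then $\mu(J_2)\le\e N/3$, and
\begin{equation}\label{lower}
|f(\zeta_k)|^{1/N}\ge e^{-L},\qquad k\in I':=I_N\setminus(J_1\cup J_2).
\end{equation}

The subharmonic function $|f|^{2/N}$ is at most $e^{4\gamma}$ on $\{|z|\le R\}$. On $E_k$ its Laplacian is $4|(f^{1/N})'|^2$, for any branch of the root, and $\log(R/|z|)\ge(1-|z|)/2$ there. Green's formula on $\{|z|<R\}$ therefore gives
$$
\sum_{k\in I'}\int_{E_k}|(f^{1/N})'|^2(1-|z|)\,dA\le C .
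$$
By subharmonicity of $|(f^{1/N})'|^2$, the $k$-th term is at least
$$
C^{-1}(1-|z_k|)\,N^{-2}\,|f(\zeta_k)|^{2/N}M_k^2 .
$$
Together with \eqref{lower}, this yields
$$
\sum_{k\in I'}(1-|z_k|)M_k^2\le Ce^{2L}N^2 .
$$
Choose $M\ge1$ with $M^2\ge3Ce^{2L}/\e$. The set $J_3$ of $k\in I'$ with $M_k>M\sqrt N$ satisfies $\mu(J_3)\le\e N/3$. The lemma holds with $J=J_1\cup J_2\cup J_3$. \qed

\end{document}
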